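# Sharp Bounds on the Magnetic Response of Thin Film Superconductors of Arbitrary Shape

Claude

*Autonomous unpublished manuscript*

*Abstract:* The nonlinear ac susceptibility $\chi=\chi'-i\chi''$ of thin films in a perpendicular field is commonly built from a tanh fit of the virgin magnetization curve and a rule that turns this curve into a hysteresis loop. Both ingredients are examined within the Bean model for all simply connected films. The integral of the virgin curve up to any field, divided by the saturation moment, is proved to be smallest for the disk, and only for the disk. Among convex films it is bounded by the value for the strip, and the two extremes differ by at most a factor $\pi^2/8$. Without convexity the tanh law can fail completely. A necessary and sufficient condition is derived for the loop rule. The rule is exact for regular polygons and rhombi, but not for any rectangle other than the square. Sharp bounds on amplitude integrals of $\chi'$ and $\chi''$ follow.

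## 1. Introduction

The response of a strongly pinning film to a perpendicular field $H_a$ depends on its outline. The Bean model (Bean 1964) has been solved exactly for the disk (Mikheenko and Kuzovlev 1993, Clem and Sanchez 1994) and the strip (Brandt *et al.* 1993), and approximately for the ellipse (Mikitik and Brandt 1999). For these shapes and for rectangles, Brandt (1999) represented the virgin magnetic moment $m=-M$ to about 1% by

$$M(H_a)\approx m_{\rm sat}\tanh(H_a/H_1),\qquad H_1=m_{\rm sat}/M'(0). \tag{1}$$

He obtained a universal susceptibility by combining (1) with the reversal rule for a field decreasing from $H_0$,

$$M_\downarrow(H_a)=M(H_0)-2M\Big(\frac{H_0-H_a}{2}\Big). \tag{2}$$

Other outlines can be computed from a variational inequality (Prigozhin 1998, Barrett and Prigozhin 2014). Formulae based on numerical solutions exist for rectangles in the critical state (Chen *et al.* 2010) and in the Meissner state (Prozorov 2026). These results concern particular shapes. I know of no earlier sharp bound on the nonlinear response that holds for all outlines.

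In this paper fields and sheet currents are in units of $J_cd$, where $J_c$ is the constant critical current density and $d$ the thickness. The film is any bounded, simply connected plane domain $\Omega$. Three results are proved.

*First*, the virgin state solves a single obstacle problem at each field (Sec. 3).

*Second*, and this is the main result, for every $H>0$

$$\phi_{\rm disk}(H)\ \le\ \frac1{m_{\rm sat}}\int_0^H M(h)\,dh\ \le\ \phi_{\rm strip}(H)=\frac1\pi\ln\cosh\pi H . \tag{3}$$

Here $\phi_{\rm disk}$ is the value for the disk, Eq. (7). The lower bound holds for *every* film, with equality only for the disk (Sec. 4). The upper bound holds for every *convex* film and cannot be lowered (Sec. 5).

*Third*, a criterion decides when rule (2) is exact (Sec. 6). The consequences for $\chi$ are drawn in Sec. 7.

The closest mathematical work concerns the torsion of bars. Brezis and Sibony (1971) replaced a gradient constraint by an obstacle, and Safdari (2021) did so for static nonlocal problems. Unloading of plastic bars was studied by Ting (1976) and by Caffarelli and Friedman (1981). For the linear, local torsion problem on convex domains, the strip gives a sharp upper bound in terms of the distance to the edge (Makai 1962, Prinari and Zagati 2023), and the disk a sharp lower bound (Perelmuter 2026). The slicing in Sec. 5 is Makai's. The film problem is nonlinear and nonlocal, and the lower bound in (3) is obtained by a different construction which needs no convexity.

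## 2. Definition of the Model

Write the sheet current as $\hat{\bf z}\times\nabla g$, with $g=0$ outside $\Omega$. Then $M=\int g\,d^2r$. The perpendicular field in the film plane is $H_a-\Lambda g$, where $\Lambda$ multiplies Fourier components by $|{\bf k}|/2$. The inductance defines the scalar product

$$\langle f,g\rangle=\int f\Lambda g=\frac1{8\pi}\iint\frac{[f({\bf r})-f({\bf r}')][g({\bf r})-g({\bf r}')]}{|{\bf r}-{\bf r}'|^3}\,d^2r\,d^2r' . \tag{4}$$

One also has $\|f\|^2=\frac12\int_{z>0}|\nabla U|^2d^3r$, where $U$ is the harmonic extension of $f$. The functions of finite norm that vanish outside $\Omega$ form a Hilbert space $V$, whose norm dominates the $L^2$ norm.

The allowed states form the closed convex set $K\subset V$ of functions with Lipschitz constant at most 1. They obey $|f|\le\delta$, where $\delta({\bf r})$ is the distance to the edge, put to zero outside $\Omega$. The saturation moment is $m_{\rm sat}=\int\delta$. The Bean model reads (Prigozhin 1998)

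$$g(t)\in K,\qquad \dot H_a\int(f-g)-\langle\dot g,f-g\rangle\le0\quad\text{for all }f\in K. \tag{5}$$

On each monotone field sweep this is a gradient flow, with a unique Lipschitz continuous solution for each initial state (Brezis 1973).

I use the following parts of the exact solutions cited above. A strip of half width $a$ has $m_{\rm sat}=a^2$ per unit length and $M/m_{\rm sat}=\tanh\pi H$. A disk has

$$\frac{M}{m_{\rm sat}}=S(H)=\frac2\pi\Big[\arccos b+b\sqrt{1-b^2}\Big],\qquad b=\frac1{\cosh 2H}, \tag{6}$$

$$\phi_{\rm disk}(H)=\int_0^HS(h)\,dh . \tag{7}$$

Along a diameter, its profile $g$ is that of the strip at the field $2H/\pi$. The perpendicular field in the disk at relative radius $\rho$ is

$$B(\rho)=\frac2\pi\int_0^H\Big[\arccos\frac b\rho+\frac b{\sqrt{\rho^2-b^2}}\Big]dh ,$$

where $b=1/\cosh2h$ and the integrand is zero for $\rho\le b$. This field is singular only at the edge, and only logarithmically, so it is square integrable. The bracket times $2\rho$ is the $\rho$ derivative of $\rho^2\arccos(b/\rho)+b\sqrt{\rho^2-b^2}$. The *mean field* in the disk is therefore

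$$\int_0^1B(\rho)\,2\rho\,d\rho=\phi_{\rm disk}(H). \tag{8}$$

## 3. The Virgin State of an Arbitrary Film

For $H\ge0$ and an obstacle $\psi\ge0$ in $V$, define

$$W_H(f)=H\int f-\tfrac12\|f\|^2,\qquad F[\psi]=\max_{0\le f\le\psi}W_H(f). \tag{9}$$

The maximizer exists and is unique by strict concavity. Let $\vee$ and $\wedge$ denote the pointwise maximum and minimum. Expanding (4) gives

$$\|f_1\vee f_2\|^2+\|f_1\wedge f_2\|^2=\|f_1\|^2+\|f_2\|^2-2I(f_1,f_2), \tag{10}$$

$$I(f_1,f_2)=\frac1{4\pi}\iint\frac{(f_1-f_2)_+({\bf r})\,(f_2-f_1)_+({\bf r}')}{|{\bf r}-{\bf r}'|^3}\,d^2r\,d^2r'\ge0 .$$

This is the mechanism behind the strong subadditivity of capacities (Choquet 1954). It has three consequences.

*(a) Union and intersection.* Let $g_1,g_2$ be the maximizers for $\psi_1,\psi_2$. With $g_1\vee g_2$ and $g_1\wedge g_2$ as trial functions one finds

$$F[\psi_1\vee\psi_2]+F[\psi_1\wedge\psi_2]\ge F[\psi_1]+F[\psi_2]+I(g_1,g_2). \tag{11}$$

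If $\psi_1\le\psi_2$, both trial functions must be maximizers, and hence $g_1\le g_2$.

*(b) Slopes are inherited.* Let $g$ maximize $W_H$, for any real $H$, between two obstacles $\psi_-\le\psi_+$. Suppose both obey $\psi_\pm({\bf r}+{\bf t})\le\psi_\pm({\bf r})+\kappa$ for all ${\bf r}$, with fixed ${\bf t}$ and $\kappa\ge0$. Then $g$ obeys the same inequality. To see this, put

$$f_1=g({\bf r})\vee[g({\bf r}+{\bf t})-\kappa],\qquad f_2=g({\bf r})\wedge[g({\bf r}-{\bf t})+\kappa].$$

Both lie between the obstacles, and $f_1-g$ is a translate of $g-f_2$. The norm is unchanged by translations and by additive constants, so (10) gives $W_H(f_1)+W_H(f_2)\ge2W_H(g)$. Uniqueness yields $f_1=g$.

*(c) Optimality conditions.* Replacing $f$ by $f_+$ does not lower $W_H$, so the constraint $f\ge0$ in (9) may be dropped. Define the flux functional $\beta(f)=H\int f-\langle g,f\rangle$. A function $g\le\psi$ in $V$ is the maximizer if and only if

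$$\beta(f)\ge0\ \text{ for all }0\le f\in V,\qquad\beta(\psi-g)=0. \tag{12}$$

Now let $g_H$ be the maximizer for $\psi=\delta$, with flux functional $\beta_H$. By (b), $g_H\in K$.

For $H'>H$, let $\eta$ maximize $W_{H'-H}$ under the obstacle $\delta-g_H$, and call its flux functional $\gamma$. Since $0\le\delta-g_H-\eta\le\delta-g_H$, one has $\beta_H(\delta-g_H-\eta)=0$. Thus $g_H+\eta$ satisfies (12) at the field $H'$, and

$$g_{H'}=g_H+\eta\ge g_H,\qquad \beta_{H'}-\beta_H=\gamma\ge0,\qquad\gamma(\delta-g_{H'})=0 . \tag{13}$$

From $\gamma(\eta)\ge0$ follows $\|\eta\|^2\le(H'-H)\int\eta$, so $g_H$ is Lipschitz continuous in $H$. For almost all $H$, the derivative $\beta_H'$ is then a positive functional that vanishes on $\delta-g_H$. Hence $\beta'_H(f-g_H)\le0$ for all $f\le\delta$, which contains (5). *The virgin state of every film is therefore $g_H$.*

Write $F(H)=W_H(g_H)$. The maximum property gives $F'=M$. The trial function $\delta$ gives

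$$Hm_{\rm sat}-F(H)=H(m_{\rm sat}-M)+\tfrac12\|g_H\|^2\le\tfrac12\|\delta\|^2 .$$

Thus $g_H\to\delta$ as $H\to\infty$, and Fatou's lemma yields the second of the relations

$$F(H)=\int_0^HM\,dh,\qquad\int_0^\infty(m_{\rm sat}-M)\,dh=\tfrac12\|\delta\|^2 . \tag{14}$$

## 4. Lower Bound for All Shapes

Fix $H>0$ and put $\Delta[\psi]=F[\psi]-\phi_{\rm disk}\int\psi$. The lower bound in (3) states that $\Delta[\delta]\ge0$. Inequality (11) holds for $\Delta$ as well. Moreover, $\Delta$ vanishes on the cone $c_v=(R_v-|{\bf r}-{\bf v}|)_+$ over any disk $D_v$ with center ${\bf v}$ and radius $R_v$. The idea is to assemble $\delta$ from such cones, one at a time.

*Two neighboring disks.* If $|{\bf v}-{\bf w}|\le\epsilon$ and $|R_v-R_w|\le\epsilon$, then

$$\Delta[c_v\wedge c_w]\le C\epsilon^{3/2}, \tag{15}$$

where $C$ depends only on $H$ and on an upper bound for the radii.

To prove this, write $c_v\wedge c_w=c_w-k$ with $k=(c_w-c_v)_+$. Concavity of $W_H$ and conditions (12) for $D_w$ give $F[c_w-k]\le F[c_w]-\int Bk$. Thus

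$$\Delta[c_v\wedge c_w]\le-\int_{D_w}(B-\phi_{\rm disk})\,k .$$

In polar coordinates ${\bf r}={\bf w}+\varrho\,{\bf n}$, define $k_0=[R_w-R_v+{\bf n}\cdot({\bf w}-{\bf v})]_+$. This depends only on the direction ${\bf n}$. By (8), $B-\phi_{\rm disk}$ is radial with zero mean, so $k$ may be replaced by $k-k_0$ in the integral.

Both $k$ and $k_0$ lie between $0$ and $2\epsilon$. For $\varrho\le R_w-2\epsilon$ the point lies in both disks, and

$$0\le|{\bf r}-{\bf v}|-\varrho-{\bf n}\cdot({\bf w}-{\bf v})\le\epsilon^2/2\varrho .$$

Hence $|k-k_0|^2\le\epsilon^3/\varrho$ there. The remaining rim has area at most $4\pi R_w\epsilon$. Together these give $\int_{D_w}|k-k_0|^2\le18\pi R_w\epsilon^3$, and the Schwarz inequality proves (15).

*The skeleton of a polygon.* Let $\Omega$ be a simple polygon, convex or not. Let $\Sigma$ consist of the convex corners and of the points of $\Omega$ with at least two nearest edge points. This set, the medial axis, is a finite tree of straight and parabolic arcs (Lee 1982). For ${\bf v}\in\Sigma$ take $R_v=\delta({\bf v})$, so that $c_v\le\delta$.

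For each ${\bf r}\in\Omega$, exactly one ${\bf v}=p({\bf r})\in\Sigma$ has $c_v({\bf r})=\delta({\bf r})$. Indeed, let ${\bf e}$ be an edge point nearest to ${\bf r}$. The equality forces ${\bf v}$ onto the ray from ${\bf e}$ through ${\bf r}$, with ${\bf e}$ nearest to ${\bf v}$. The last point of the ray with this property lies in $\Sigma$, since otherwise its disk could be enlarged. All earlier points have only one nearest edge point. Uniqueness and the compactness of $\Sigma$ make $p$ continuous.

It follows that

$$c_u\wedge c_w\le c_v\quad\text{if }{\bf v}\text{ lies on the path in }\Sigma\text{ from }{\bf u}\text{ to }{\bf w}. \tag{16}$$

For let ${\bf r}\in D_u\cap D_w$. The broken line ${\bf u},{\bf r},{\bf w}$ lies in $\Omega$. Its image under $p$ is a connected subset of the tree containing ${\bf u}$ and ${\bf w}$, so it contains ${\bf v}$. Thus $c_v({\bf y})=\delta({\bf y})$ at some point ${\bf y}$ of the line, say between ${\bf u}$ and ${\bf r}$. Then

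$$c_u({\bf r})=c_u({\bf y})-|{\bf r}-{\bf y}|\le c_v({\bf y})-|{\bf r}-{\bf y}|\le c_v({\bf r}).$$

*Adding the disks.* Let $\Sigma_1$ be any closed subtree and $\psi_1=\max_{{\bf v}\in\Sigma_1}c_v$. Place $O(1/\epsilon)$ nodes on $\Sigma_1$, at spacing at most $\epsilon$ and including its branch and end points. Order them so that each new node ${\bf w}$ is adjacent to an earlier node ${\bf v}$.

Let $\psi$ be the maximum of the cones already added. By (16), $\psi\wedge c_w=c_v\wedge c_w$. Equations (11) and (15) then give

$$\Delta[\psi\vee c_w]\ge\Delta[\psi]-C\epsilon^{3/2}.$$

The final $\psi$ thus has $\Delta[\psi]\ge-O(\epsilon^{1/2})$, and it satisfies $\psi_1-2\epsilon\le\psi\le\psi_1$. Since $F[\psi_1]\ge F[\psi]$, the limit $\epsilon\to0$ gives $\Delta[\psi_1]\ge0$. For $\Sigma_1=\Sigma$ one has $\psi_1=\delta$, which proves the bound for polygons.

A general film is an increasing union of simple polygons $\Omega_n$. Their $F$ does not exceed that of $\Omega$, and their $m_{\rm sat}$ converges to that of $\Omega$. The bound therefore holds for all films.

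*Equality.* If $\Omega$ is not a disk, it has two different inscribed disks $D_u$, $D_w$ that are maximal under inclusion. In $\Omega_n$ take the skeleton points ${\bf u}_n=p({\bf u})$ and ${\bf w}_n=p({\bf w})$. By maximality their disks converge to $D_u$ and $D_w$.

Cut the tree at a point ${\bf v}_n$ of the connecting path that is equidistant from ${\bf u}_n$ and ${\bf w}_n$. The two subtrees have $\psi_1\vee\psi_2=\delta_n$ and, by (16), $\psi_1\wedge\psi_2=c_{v_n}$. Thus (11) gives $\Delta[\delta_n]\ge I(g_1,g_2)$.

On $D_{u_n}\setminus D_{v_n}$ one has $g_2=0$, while by (a) $g_1$ is at least the positive solution for the disk $D_{u_n}$. The same holds on $D_{w_n}\setminus D_{v_n}$ with the roles exchanged. A subsequence of the $D_{v_n}$ converges to a disk in $\Omega$, possibly of radius zero, whose center differs from ${\bf u}$ and ${\bf w}$. By maximality it contains neither $D_u$ nor $D_w$. Hence $I$ stays above a positive constant along this subsequence, and $\Delta[\delta]>0$.

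## 5. Upper Bound for Convex Shapes

Let $\Omega$ be a convex polygon. At the edge point with arc length $s$, let $t$ be the inward normal coordinate and $t=a(s)$ the position of the skeleton. The half lines $t<a(s)$ are disjoint and cover $\Omega$ up to a null set. On them $\delta=t_+$, so $m_{\rm sat}=\oint\frac12a^2\,ds$.

Let $U$ be the harmonic extension of $g_H$. Dropping the derivative along $s$, and the space outside the half lines, gives

$$F\le\oint ds\,\Big[H\int_0^{a}g_H\,dt-\frac14\iint_{t<a,\ z>0}(U_t^2+U_z^2)\,dt\,dz\Big]. \tag{17}$$

Reflection at $t=a$ turns each $U(s,\cdot,\cdot)$ into a trial potential for a strip of half width $a(s)$. The known strip solution satisfies (12) in one dimension. By Dirichlet's principle the bracket is therefore at most $\frac12a^2\phi_{\rm strip}$, which proves the upper bound in (3). General convex films follow by approximation with polygons from outside.

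The bound is approached by rectangles of length $L\to\infty$. As trial function take the strip profile, multiplied by a factor that falls linearly from 1 to 0 within a distance $a$ of each end. With $|{\bf k}|\le|k_x|+|k_y|$ and the Schwarz inequality one finds $F\ge La^2\phi_{\rm strip}-O(\sqrt L)$. Thin rhombi approach the bound too. They can be nearly filled with disjoint long rectangles, and by (11) $F$ is superadditive.

The same coordinates bound $M$ itself. The disk of radius $a(s)$ centered at $t=a(s)$ lies in $\Omega$, so (a) gives $\int_0^ag_H\,dt\ge\frac12a^2\tanh2H$. Approximating from inside, one obtains for all convex films

$$M(H)\ge m_{\rm sat}\tanh2H . \tag{18}$$

*Width of the band.* In terms of $\sigma=\tanh2H$ one has $S=\frac4\pi\int_0^\sigma\sqrt{1-x^2}\,dx$ and $dS/dH=\frac8\pi(1-\sigma^2)^{3/2}$. The function $S^2+(1-\sigma^2)^{3/2}-1$ vanishes at $\sigma=0$ and $1$. Its derivative has the sign of $8S/\pi\sigma-3$, which decreases, so the function is nonnegative. Hence $dS/dH\ge\frac8\pi(1-S^2)$ and $S\ge\tanh(8H/\pi)$. Concavity of tanh now gives

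$$\frac\pi8\ln\cosh\frac{8H}\pi\le\phi_{\rm disk}\le\phi_{\rm strip}\le\frac{\pi^2}8\,\phi_{\rm disk}. \tag{19}$$

As $H\to0$, $2F/H^2$ increases to $M'(0)=\sup(2\int f-\|f\|^2)$, taken over $0\le f\le{\rm const}\cdot\delta$. Thus (3) contains the sharp range

$$1/\pi\le H_1\le\pi/8, \tag{20}$$

where the right inequality needs no convexity.

*Failure without convexity.* Cut the unit square along the lines $x=j\ell$, $0\le y\le1-\ell$, with $\ell=1/N$ and $j=1,\dots,N-1$. This comb has $\ell/6\le m_{\rm sat}\le\ell$. Line segments have zero capacity in three dimensions, so $M'(0)$ is that of the uncut square, and $H_1=O(1/N)$.

Each grid cell of side $\ell$ has one side on the edge. If $g_H$ has mean $\mu\ell$ in a cell, then $g_H\le\mu\ell/2$ on at least a fraction $\mu/2$ of it. Its variance there is at least $\mu^3\ell^2/8$, and the cell contributes at least ${\rm const}\cdot\mu^3\ell^3$ to (4). Summing with Jensen's inequality gives $\|g_H\|^2\ge{\rm const}\cdot M^3/\ell^2$.

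By (12), $\|g_H\|^2\le HM$. Hence $M/m_{\rm sat}\le{\rm const}\cdot\sqrt H$, uniformly in $N$. At $H=N^{-1/2}$ the true ratio $M/m_{\rm sat}$ tends to 0, while (1) predicts that it tends to 1.

## 6. Hysteresis Loops

Start from the state $-g_{H_0}$ and raise the field by $\tau=2h$, with $h\le H_0$. Rule (2) corresponds to the state

$$\bar g=2g_h-g_{H_0},$$

where $g_\infty=\delta$ describes a start from saturation. The following three statements are equivalent.

1. $\bar g$ is the true state for all $H_0$ and $h\le H_0$.
2. For all $h>0$,
$$|\nabla(\delta-2g_h)|\le1 . \tag{21}$$
3. The moment obeys rule (2) on the branch that starts from saturation.

*Equivalence of 1 and 2.* One has $0\le\delta-\bar g\le2(\delta-g_h)$. By Sec. 3 this gives $\beta_h'(f-\bar g)\le0$ for all $f\le\delta$, which is the inequality in (5). So $\bar g$ is the true state exactly when it stays in $K$. Letting $H_0\to\infty$ shows that 1 implies 2. Taking $H_0=\infty$ shows that 2 implies 3.

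Now assume 2, and put $\psi_-=2g_h-\delta$ and $\gamma=\beta_{H_0}-\beta_h$. The first variation of $W_{2h-H_0}$ at $\bar g$ is $\beta_h-\gamma$. For $\psi_-\le f\le\delta$, Eqs. (12) and (13) give

$$(\beta_h-\gamma)(f-\bar g)\le\beta_h(\delta-\bar g)+\gamma(\delta-g_{H_0})=0 .$$

Thus $\bar g$ maximizes $W_{2h-H_0}$ between $\psi_-$ and $\delta$. Both obstacles lie in $K$, so (b) gives $\bar g\in K$. This proves 1.

*Statement 3 implies 2.* Let $g(\tau)$ be the true branch starting from $-\delta$, with moment ${\cal M}(\tau)=\int g$. Put $\nu(f)=\int f-\langle\dot g,f\rangle$, the dot now denoting $d/d\tau$. By (5), $\nu(f-g)\le0$ on $K$, so $Z=\int_0^\infty\nu(g-\delta)\,d\tau$ has a nonnegative integrand. Integrating the derivative of $\frac12\|g-\delta\|^2$ gives

$$\int_0^\infty(m_{\rm sat}-{\cal M})\,d\tau+Z\le2\|\delta\|^2 . \tag{22}$$

If rule (2) holds, the first term equals $2\|\delta\|^2$ by (14), so $Z=0$. For $\bar g=2g_h-\delta$ one further has

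$$\frac d{d\tau}\tfrac12\|g-\bar g\|^2=\beta_h'(g-\bar g)+2\nu(g_h-g)+\nu(g-\delta)\le\nu(g-\delta).$$

Hence $Z=0$ forces $\bar g=g\in K$, which is (21).

Equations (22), (14) and (3) also bound the mean field change needed to reverse a saturated film. For *every* shape, whether or not the rule holds,

$$\frac1{2m_{\rm sat}}\int_0^\infty(m_{\rm sat}-{\cal M})\,d\tau\le2\int_0^\infty(1-S)\,dh=\frac{4G-2}\pi\approx0.530 . \tag{23}$$

Here $G$ is Catalan's constant, and the disk attains the bound.

*Regular polygons and rhombi obey the rule.* Consider the wedge $C$ between two adjacent mirror lines. In $C\cap\Omega$ one has $\delta=R-{\bf n}\cdot{\bf r}$, where $R$ is the inradius and ${\bf n}$ the outward normal of a single side. Put ${\bf q}=-\nabla g_h$.

Steiner symmetrization about a mirror line preserves $\int f$ and the constraint $0\le f\le\delta$. It does not increase the norm (4), by Riesz's rearrangement inequality (Lieb and Loss 2001). By uniqueness, $g_h$ is symmetric and does not increase away from any mirror line. Therefore ${\bf q}\in C$ almost everywhere in $C$.

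For ${\bf t}\in C$, the normal ${\bf n}$ maximizes ${\bf n}_j\cdot{\bf t}$ among all side normals. So $\delta({\bf r}-{\bf t})\le\delta({\bf r})+{\bf n}\cdot{\bf t}$ everywhere, and (b) gives ${\bf q}\cdot{\bf t}\le{\bf n}\cdot{\bf t}$. The choice ${\bf t}={\bf q}$ yields $|{\bf n}-2{\bf q}|\le1$, which is (21).

*Rectangles other than the square violate the rule.* Take $|x|<L$, $|y|<a$ with $L>a$, and a point ${\bf r}_0=(x_0,0)$ with $0<x_0<L-a$. For small $h$ one has $g_h<\delta$ near ${\bf r}_0$. There $\Lambda g_h=h$ by (12), so $g_h$ is smooth and $q=-\partial_xg_h$ obeys $\Lambda q=0$.

By symmetrization, $q$ is odd in $x$ and nonnegative for $x>0$. It is not identically zero. If $q({\bf r}_0)$ were zero, one would have

$$\Lambda q({\bf r}_0)=-\frac1{4\pi}\int_{x>0}q({\bf r})\Big[\frac1{|{\bf r}-{\bf r}_0|^3}-\frac1{|{\bf r}^*-{\bf r}_0|^3}\Big]d^2r<0,$$

where ${\bf r}^*=(-x,y)$. Therefore $q({\bf r}_0)>0$.

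Near ${\bf r}_0$ one has $\delta=a-|y|$, and $\partial_yg_h({\bf r}_0)=0$ by symmetry. So $|\nabla(\delta-2g_h)|^2$ tends to $1+4q({\bf r}_0)^2>1$ at ${\bf r}_0$. The superposed current thus exceeds the critical value at all sufficiently large amplitudes. By statement 3, the rule fails for the moment as well.

## 7. Nonlinear AC Susceptibilities

Let $\chi(H_0)$ be the fundamental Fourier coefficient of the moment on the loop (2), divided by the amplitude, so that $\chi(0)=-M'(0)$. With $H_a=H_0\cos\theta$ and $u=\sin^2(\theta/2)$ one finds

$$\chi'=-\frac8\pi\int_0^1M'(H_0u)\sqrt{u(1-u)}\,du,\qquad \chi''=\frac{8F(H_0)-4H_0M(H_0)}{\pi H_0^2}. \tag{24}$$

The second expression equals $-(4H_0/\pi)\,d(F/H_0^2)/dH_0$. Integrating it, and integrating the first by parts, gives

$$\int_H^\infty\chi''\,\frac{dH_0}{H_0}=\frac{4F(H)}{\pi H^2},\qquad \int_0^H|\chi'|\,dH_0=\frac4{\pi H}\int_0^1\frac{F(Hu)\,du}{u^{3/2}\sqrt{1-u}} . \tag{25}$$

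Both are positive linear functionals of $F$, so (3) applies to them. *For every $H$, each integral in (25), divided by $m_{\rm sat}$, is smallest for the disk among all films. Among convex films it is bounded by the strip value.* Regular polygons approach the lower bound and thin rhombi the upper one. Both bounds are therefore sharp already among films for which the loop (2) is proved exact.

At a single amplitude, Eqs. (3), (18), (24) and $M\le m_{\rm sat}$ give

$$8\phi_{\rm disk}(H_0)-4H_0\ \le\ \frac{\pi H_0^2\,\chi''}{m_{\rm sat}}\ \le\ 8\phi_{\rm strip}(H_0)-4H_0\tanh2H_0 . \tag{26}$$

Again only the right inequality needs convexity. The two sides differ from the exact disk and strip losses by $4H_0(1-S)$ and $4H_0(\tanh\pi H_0-\tanh2H_0)$. These differences vanish exponentially at large amplitude.

## 8. Final Remarks

By (3) and (19), the integrated form of the tanh law holds for every convex film at every field, with an effective $H_1$ between the strip and disk values. The geometric number $\int\delta\,d^2r$ thus fixes the integrated magnetization within $\pm11\%$. In physical units, a measured $H_1$ places $J_cd$ between $8H_1/\pi$ and $\pi H_1$, whatever the convex outline.

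The results have definite limits. The sharp bounds concern integrals over the field, and they do not establish the pointwise 1% accuracy of (1) for all convex films. Sections 3 to 5 and Eq. (23) describe the true Bean evolution. Section 7 describes it when (21) holds, and otherwise refers to the susceptibility that rule (2) defines. I have not decided (21) for ellipses, nor estimated the size of the error of (2) for rectangles. Holes, a field dependent $J_c$ and flux creep are not covered.

## References

Barrett, J. W., and Prigozhin, L., 2014, *Math. Models Methods Appl. Sci.*, **24**, 991.

Bean, C. P., 1964, *Rev. Mod. Phys.*, **36**, 31.

Brandt, E. H., 1999, *AC Response of Thin Film Superconductors at Various Temperatures and Magnetic Fields*, 1st International Workshop on Semiconducting and Superconducting Materials, Turin.

Brandt, E. H., Indenbom, M., and Forkl, A., 1993, *Europhys. Lett.*, **22**, 735.

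Brezis, H., 1973, *Opérateurs Maximaux Monotones* (Amsterdam: North-Holland), Ch. III.

Brezis, H., and Sibony, M., 1971, *Arch. Rational Mech. Anal.*, **41**, 254.

Caffarelli, L. A., and Friedman, A., 1981, *J. Differential Equations*, **41**, 186.

Chen, D.-X., Navau, C., Del-Valle, N., and Sanchez, A., 2010, *Physica C*, **470**, 89.

Choquet, G., 1954, *Ann. Inst. Fourier*, **5**, 131.

Clem, J. R., and Sanchez, A., 1994, *Phys. Rev. B*, **50**, 9355.

Lee, D. T., 1982, *IEEE Trans. Pattern Anal. Mach. Intell.*, **4**, 363.

Lieb, E. H., and Loss, M., 2001, *Analysis*, 2nd edn (Providence: AMS), Ch. 3.

Makai, E., 1962, in *Studies in Mathematical Analysis and Related Topics* (Stanford University Press), p. 227.

Mikheenko, P. N., and Kuzovlev, Yu. E., 1993, *Physica C*, **204**, 229.

Mikitik, G. P., and Brandt, E. H., 1999, arXiv:cond-mat/9902186.

Perelmuter, M. A., 2026, arXiv:2610.39666.

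Prigozhin, L., 1998, *J. Comput. Phys.*, **144**, 180.

Prinari, F., and Zagati, A. C., 2023, arXiv:2307.06086.

Prozorov, R., 2026, arXiv:2610.20455.

Safdari, M., 2021, arXiv:2106.02653.

Ting, T. W., 1976, *Pacific J. Math.*, **64**, 559.
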